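# Short proofs of noise stability and context tree recovery for chains of infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet, Galves and Leonardi showed that flipping each symbol of a binary chain of infinite order with probability $\epsilon$ changes its transition probabilities by $O(\epsilon)$, uniformly in the length of the past. They deduced that the algorithm Context recovers the context tree from a noisy sample. We prove the first result, with a smaller constant, by correcting one hidden symbol. We prove the second from one elementary deviation inequality. The explicit exponent they state for the error probability is false in general. We give a counterexample, and our proof supplies a corrected exponent.

## 1. Setting and results

### The chain and the noise

Let $A=\{0,1\}$, and let $(X_t)_{t\in\mathbb Z}$ be a stationary chain with kernel $g(a|x)=\mathbb P(X_0=a\mid X_{-\infty}^{-1}=x)$. Assume that, for all $k\ge0$,

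$$
g(a|x)\ge\alpha>0,\qquad g(a|x)\le(1+\beta_k)\,g(a|y)\quad\text{if $x,y$ share their last $k$ symbols},\tag{1}
$$

where $\beta=\sum_{k\ge0}\beta_k<\infty$. Put

$$
B_j=\prod_{0\le i<j}(1+\beta_i),\qquad \beta^*=\lim_{j\to\infty}B_j .
$$

Since $\beta_jB_j=B_{j+1}-B_j$, we have

$$
\sum_{j\ge0}\beta_jB_j=\beta^*-1\le\beta\beta^*.\tag{2}
$$

We observe $Z_t=X_t+\xi_t \pmod 2$. The $\xi_t$ are i.i.d., independent of $X$, and $\mathbb P(\xi_t=1)=\epsilon\in[0,1]$.

For a finite word $w$, let $\ell(w)$ be its length, $p(w)$ its probability under $X$, and $p(a|w)=p(wa)/p(w)$. Define $q(w)$ and $q(a|w)$ in the same way for $Z$.

The number $p(a|w)$ is an average of $g(a|x)$ over pasts ending in $w$. Hence **(1) also holds for $p$ and finite words $x,y$**. In particular, $|p(a|x)-p(a|y)|\le\beta_k$ when $x,y$ share their last $k$ symbols. All $p(w)$ are positive, and therefore so are all $q(w)$.

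### Context trees

Write $s\preceq w$ if $s$ is a suffix of $w$, and $s\prec w$ if also $s\ne w$. Let $\operatorname{suf}(w)$ be $w$ without its oldest symbol. A *context* is a $\preceq$-minimal word $v$ such that $g(\cdot|x)$ is the same for all pasts $x$ ending in $v$.

For tree recovery we work in the setting of [1], in which the memory is finite but possibly unbounded. That is, almost every past ends in a nonempty context. The set $\mathcal T$ of contexts is the *context tree*.

In [1], $\alpha$ and $\beta_k$ are defined through contexts. Those constants satisfy (1) on the pasts that have a context, because two such pasts sharing their last $k$ symbols have either the same context or two contexts longer than $k$. These pasts are dense, so $g$ extends by continuity to all pasts and (1) is preserved.

The *truncation* $\mathcal T|_K$ of a tree consists of the $\preceq$-maximal words among the suffixes, of length at most $K$, of its elements. Set

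$$
D_d=\min_{v\in\mathcal T,\ \ell(v)\le d}\ \max_a|p(a|v)-p(a|\operatorname{suf}(v))|,\qquad q_d=\min_{\ell(w)\le d}q(w).
$$

Let $N_n(w)$ count the occurrences of $w$ in $Z_1^n$, and put

$$
\hat q(a|w)=\frac{N_n(wa)+1}{N_n(w0)+N_n(w1)+2},\qquad 
\Delta_n(w)=\max_a|\hat q(a|w)-\hat q(a|\operatorname{suf}(w))|.
$$

Given $\delta>0$ and $d<n$, call $w$ *flagged* if $1\le \ell(w)\le d$ and $\Delta_n(w)>\delta$. The estimator $\hat{\mathcal T}_n$ of [1] is the set of $\preceq$-maximal flagged words.

### Previous results

We quote the July 2007 version of Collet, Galves and Leonardi [1]. Let $C_0=1+4\beta\beta^*/\alpha$. Their Theorem 1 states that

$$
|q(a|w)-p(a|w)|\le C_0\,\epsilon\qquad\text{for all }a,\ w,\ \epsilon .
$$

Their Theorem 2 has three hypotheses:

- every word of $\mathcal T|_K$ is a suffix of a context of length less than $d$;
- $\gamma_0=\min(\delta,D_d-\delta)-2C_0\epsilon>0$;
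- $n>d+12/(\gamma_0q_d)$.

It asserts that

$$
\mathbb P(\hat{\mathcal T}_n|_K\ne\mathcal T|_K)\le 24e^{1/e}\,2^d\exp\Big[-\frac{(n-d)\gamma_0^2q_d^2}{1024e\,(1+\beta)(d+1)}\Big].\tag{3}
$$

Their proof of Theorem 1 uses three lemmas on probabilities conditioned on partly clean, partly noisy pasts, followed by an interpolation and a case analysis. Their proof of Theorem 2 uses four more lemmas, a mixing estimate attributed to Galves and Leonardi [3], and the moment inequality of Dedecker and Doukhan [4].

Garcia and Moreira [2] treat two other noise models by the same scheme. I know of no simpler earlier proof.

Chazottes, Gallo and Takahashi [6] prove general Gaussian concentration bounds for such chains. Applied directly to word counts, these give a denominator quadratic in the word length, whereas the one in (3) is linear.

### What is new

Put
$$C=1+\frac{\beta^*-1}{\alpha}.$$
By (2), $C\le1+\beta\beta^*/\alpha\le C_0$.

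**Theorem 1.** *Under (1), for every $\epsilon\in[0,1]$, every $a\in A$ and every finite word $w$, including the empty word,*
$$|q(a|w)-p(a|w)|\le C\epsilon .$$

**Theorem 2.** *Let $K\ge1$. Suppose that every word of $\mathcal T|_K$ is a suffix of a context of length at most $d$, and that $\gamma=\min(\delta,D_d-\delta)-2C\epsilon>0$. Then, for every $n>d$,*

$$
\mathbb P(\hat{\mathcal T}_n|_K\ne\mathcal T|_K)\le 2^{d+2}\exp\Big[-\frac{(n-d)\gamma^2q_d^2}{25\,\beta^*(d+1)}\Big].\tag{4}
$$

*In particular, almost surely $\hat{\mathcal T}_n|_K=\mathcal T|_K$ for all large $n$.*

Theorem 1 strengthens Theorem 1 of [1]. Theorem 2 covers every choice of parameters allowed in Theorem 2 of [1], and contains its strong consistency corollary.

Inequality (4) has $\beta^*$ where (3) has $1+\beta$. Since $\gamma\ge\gamma_0$, it implies (3) whenever $\beta^*\le111(1+\beta)$, and in particular whenever $\beta\le6$. It does not imply (3) for all chains, and this cannot be avoided.

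**Proposition 3.** *Inequality (3) is false in general, even for finite trees with $\alpha=1/4$. It remains false if $1+\beta$ is replaced by any nondecreasing function of size $e^{o(\beta)}$.*

Note that $\beta^*\le e^\beta$, so the exponential dependence on $\beta$ that (4) allows is necessary.

Sections 2–4 prove the two theorems and use no result from the papers above. Section 5 gives the counterexample.

The tools have classical origins. Changing one site is the finite-energy argument of statistical mechanics. The coupling in Section 3 is the one used in [6, 7]. Replacing an exponential by a product $\prod(1+\lambda Y_t)$ goes back to Salem and Zygmund [8]. Here it gives a short proof of a tail bound of the kind obtained through moments in [4, 5].

## 2. Proof of Theorem 1

Index words of length $k=\ell(w)$ backwards, as $x=x_{k-1}\cdots x_0$. The posterior law of the hidden word is

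$$
\pi(x)=\mathbb P(X_{-k}^{-1}=x\mid Z_{-k}^{-1}=w)=\frac{p(x)\,\epsilon^{h}(1-\epsilon)^{k-h}}{q(w)},
$$

where $h$ is the Hamming distance between $x$ and $w$.

Suppose that $x_j\ne w_j$, and let $x'$ be $x$ with this symbol corrected. Write $p(x)$ and $p(x')$ as products of successive transition probabilities. The factors before the corrected symbol coincide. At that symbol, their ratio is at most $1/\alpha$. By (1), the $j$ later ratios are at most $1+\beta_0,\dots,1+\beta_{j-1}$. Thus $p(x)\le (B_j/\alpha)\,p(x')$, and so

$$
(1-\epsilon)\,\pi(x)\le\frac{\epsilon B_j}{\alpha}\,\pi(x').
$$

Add $\epsilon\pi(x)$ to both sides and use $B_j/\alpha\ge1$ to get $\pi(x)\le(\epsilon B_j/\alpha)\,[\pi(x)+\pi(x')]$. The pairs $\{x,x'\}$ partition $A^k$, so summing over them gives

$$
\pi\{x:x_j\ne w_j\}\le \epsilon B_j/\alpha .
$$

The noise is independent of $X$, so $\mathbb P(X_0=a\mid Z_{-k}^{-1}=w)=\sum_x\pi(x)p(a|x)$. This differs from $q(a|w)$ by at most $\mathbb P(\xi_0=1)=\epsilon$. Moreover, $|p(a|x)-p(a|w)|\le\beta_j$ if $j$ is the least index with $x_j\ne w_j$. Therefore, by (2),

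$$
|q(a|w)-p(a|w)|\le\epsilon+\sum_{j<k}\beta_j\,\pi\{x:x_j\ne w_j\}
\le\epsilon+\frac\epsilon\alpha\sum_{j\ge0}\beta_jB_j=C\epsilon.\qquad\blacksquare
$$

## 3. A deviation inequality

**Lemma 4.** *Let $r\ge1$, let $f:A^r\to\mathbb R$ take values in an interval of length $1$, and put $Y_t=f(Z_{t-r+1}^t)-\mathbb Ef(Z_1^r)$. For $N\ge1$ and $u>0$,*

$$
\mathbb P(Y_1+\dots+Y_N\ge Nu)\le\exp\Big[-\frac{Nu^2}{4r\beta^*}\Big].
$$

*Proof.* Let $L=r\beta^*$ and $\mathcal F_s=\sigma(X_i,\xi_i:i\le s)$. We first show that

$$
\big|\mathbb E[Y_{s+1}+\dots+Y_t\mid\mathcal F_s]\big|\le L-1\qquad(s<t).\tag{5}
$$

Run two copies of $(X,\xi)$ from two arbitrary pasts at time $s$. After time $s$, give them the same noise and couple each new pair of $X$-symbols maximally. If their last $k$ $X$-symbols agree, the next ones agree with probability

$$\sum_a\min\{g(a|x),g(a|y)\}\ge\frac1{1+\beta_k}.$$

So, whatever the history, the probability that they never disagree again is at least $1/\beta^*$. The number $R$ of disagreements after time $s$ therefore satisfies $\mathbb P(R\ge i)\le(1-1/\beta^*)^i$, and $\mathbb ER\le\beta^*-1$.

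At most $r-1$ of the windows in (5) reach back to time $s$, and each disagreement affects at most $r$ windows. The two sums thus differ by at most $r-1+rR$, which has mean at most $L-1$. Averaging the second past over the stationary law proves (5).

Since $|Y_t|\le1$, we may assume $u\le1$. Put $\lambda=u/(2L)\le1/2$ and $\Pi_t=\prod_{s=1}^t(1+\lambda Y_s)>0$, with $\Pi_0=1$. Expand the product, and group the terms of degree at least two by their second largest index:

$$
\Pi_t=1+\lambda\sum_{s=1}^tY_s+\lambda^2\sum_{s=1}^{t-1}\Pi_{s-1}Y_s\,(Y_{s+1}+\dots+Y_t).
$$

Take expectations, conditioning the $s$-th term of the last sum on $\mathcal F_s$. By (5),

$$\mathbb E\Pi_t\le1+\lambda^2(L-1)\sum_{s=1}^{t}\mathbb E\Pi_{s-1}.$$

By induction, $\mathbb E\Pi_t\le(1+\lambda^2(L-1))^t$. Since $e^{y}\le e^{y^2}(1+y)$ for $|y|\le1/2$, we obtain

$$
\mathbb Ee^{\lambda(Y_1+\dots+Y_N)}\le e^{N\lambda^2}\,\mathbb E\Pi_N\le e^{N\lambda^2L}.
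$$

Markov's inequality now bounds the probability by $e^{-N\lambda u+N\lambda^2L}=e^{-Nu^2/(4L)}$. $\blacksquare$

## 4. Proof of Theorem 2

We may assume $(n-d)\gamma q_d\ge10$, since otherwise the right side of (4) exceeds $1$.

**Step 1: the empirical transition probabilities are accurate.** Fix $a\in A$ and $w$ with $0\le\ell(w)\le d$. Put $\theta=q(a|w)+\gamma/2$ and $N=n-\ell(w)$. We bound the probability that $\hat q(a|w)\ge\theta$, so we may assume $\theta\le1$. For $v\in A^{\ell(w)}$ and $b\in A$, let

$$
f(vb)=\mathbf 1\{v=w\}\,\big(\mathbf 1\{b=a\}-\theta\big).
$$

This function takes values in $[-\theta,1-\theta]$ and has mean $-\gamma q(w)/2$. If $\hat q(a|w)\ge\theta$, its sum over the $N$ windows of the sample is

$$
N_n(wa)-\theta\,[N_n(w0)+N_n(w1)]\ge2\theta-1\ge-1 .
$$

The centred sum is then at least $N\gamma q_d/2-1\ge\frac25N\gamma q_d$. By stationarity and Lemma 4, with $r=\ell(w)+1$ and $u=\frac25\gamma q_d$, this has probability at most the exponential in (4).

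There are fewer than $2^{d+2}$ pairs $(w,a)$, and the errors $\hat q(a|w)-q(a|w)$ for $a=0$ and $a=1$ are opposite. So, outside an event whose probability is at most the right side of (4), all these errors are smaller than $\gamma/2$ in absolute value. Theorem 1 then gives

$$
|\hat q(a|w)-p(a|w)|<\tfrac\gamma2+C\epsilon=\tfrac12\min(\delta,D_d-\delta)\qquad(a\in A,\ \ell(w)\le d).\tag{6}
$$

**Step 2: accuracy implies recovery.** Assume (6). It has two consequences.

- *Every context $v$ of length at most $d$ is flagged*, because $\Delta_n(v)>D_d-(D_d-\delta)=\delta$.
- *Every flagged word $w$ is a suffix of a context.* Since $p(w)>0$, some context $v$ satisfies $w\preceq v$ or $v\prec w$. In the second case $p(\cdot|w)=p(\cdot|\operatorname{suf}(w))$, which forces $\Delta_n(w)<\delta$.

By the hypothesis on $d$, it follows that a word of length at most $K$ is a suffix of a context if and only if it is a suffix of a flagged word. The latter holds if and only if it is a suffix of a maximal flagged word. Thus $\mathcal T$ and $\hat{\mathcal T}_n$ have the same suffixes of length at most $K$, and so $\hat{\mathcal T}_n|_K=\mathcal T|_K$.

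This proves (4). The almost sure statement follows from the Borel–Cantelli lemma. $\blacksquare$

## 5. Proof of Proposition 3

The factor $1+\beta$ in (3) comes from the mixing estimate in Lemma 4.1 of [1]. That estimate is incorrect: a first-order Markov chain has $\beta_1=0$, so with $\epsilon=0$ it would make $X_3$ independent of $X_1$. We show that (3) itself fails, using a majority rule in the spirit of Bramson and Kalikow [9].

**The chain.** Let $m\ge9$ be odd, and let $b$ denote the majority symbol among the last $m$ symbols. If the last three symbols all equal $b$, the next symbol is $b$ with probability $3/4$. Otherwise the next symbol is a fair bit.

This Markov chain of order $m$ has positive transition probabilities. Its stationary law is therefore unique, and hence symmetric under exchanging $0$ and $1$. Take

$$\epsilon=0,\qquad K=2,\qquad d=4,\qquad \delta=1/64 .$$

Then $\alpha=1/4$, $\beta\le2m$ and $q_4\ge4^{-4}$. The context tree is finite and complete, and its contexts of length at most $4$ are $01,10,011,100$. So $\mathcal T|_2=A^2$, and the condition of [1] on $d$ holds.

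Let $E$ be the event that the majority and the last three symbols all equal $1$. Three steps earlier, the majority is $1$ with probability $1/2$. While the majority is $1$, the chain appends a $1$ with probability at least $1/2$, and doing so preserves the majority. Hence $\mathbb P(E)\ge1/16$.

For $s\in\{1,11\}$ we have $p(s)\le1/2$, so

$$
p(1|s)=\frac12+\frac{\mathbb P(E)}{4p(s)}\ge\frac12+\frac1{32},\qquad p(1|0s)=\frac12 .
$$

By symmetry, $D_4\ge1/32$, and so $\gamma_0=1/64$. Thus (3) would give positive constants $c_1,c_2,n_0$, independent of $m$, such that

$$
\mathbb P(\hat{\mathcal T}_n|_2\ne\mathcal T|_2)\le c_1e^{-c_2n/m}\qquad(n>n_0).\tag{7}
$$

**A lower bound on the error probability.** Let $M$ be the stationary chain that emits $1$ with probability $3/4$ after $111$, and a fair bit otherwise. It does not depend on $m$, and $\mathbb EM_0>1/2$. Call a sample $x\in A^n$ *misleading* if:

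1. every block of $m$ consecutive symbols has majority $1$;
2. no word ending in $10$ is flagged.

On a misleading sample, $10\notin\hat{\mathcal T}_n|_2$, so the estimator fails.

Apply Lemma 4 to $M$, with no noise, $r=1$ and $f(b)=1-b$. It shows that $M_1^n$ violates condition 1 with probability at most $ne^{-2cm}$, for an absolute constant $c>0$.

After a $0$, the chain $M$ always emits a fair bit. By the ergodic theorem, $M_1^n$ therefore satisfies condition 2 with probability tending to $1$ as $n\to\infty$. So for $n=\lceil e^{cm}\rceil$ and large $m$, the sample $M_1^n$ is misleading with probability at least $1/2$.

Along a word $x$ satisfying condition 1, the chains $X$ and $M$ have the same transition probabilities from time $m+1$ onwards. The first $m$ symbols have probability at least $4^{-m}$ under $X$. Hence $p(x)\ge4^{-m}\,\mathbb P(M_1^n=x)$. Summing over misleading words gives

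$$
\mathbb P(\hat{\mathcal T}_n|_2\ne\mathcal T|_2)\ge\tfrac12\,4^{-m}.
$$

For this $n$, the right side of (7) is doubly exponentially small in $m$, which is a contradiction for large $m$. It is still doubly exponentially small if the denominator $m$ is replaced by $e^{o(m)}$. Since $\beta\le2m$, this proves the second assertion as well. $\blacksquare$

For fixed $m$ and $n$, both sides of (3) are continuous in $\epsilon$. So (3) also fails for small positive noise.
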